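\documentclass[11pt]{article}
\usepackage{amssymb}
\usepackage{amsmath}

\newtheorem{theo}{Theorem}[section]
\newtheorem{prop}[theo]{Proposition}
\newtheorem{lemm}[theo]{Lemma}
\newtheorem{coro}[theo]{Corollary}
\newtheorem{rema}[theo]{Remark}

\def \C{{\mathbb C}}
\def \N{{\mathbb N}}
\def \Z{{\mathbb Z}}
\def \p{{\mathbb P}}
\def \Q{{\mathbb Q}}
\def \cO{{\mathcal O}}
\def \cX{{\mathcal X}}
\DeclareMathOperator{\vol}{vol}
\DeclareMathOperator{\Gal}{Gal}
\DeclareMathOperator{\dv}{div}

\newcommand{\cqfd}{\mbox{}\nolinebreak\hfill\rule{2mm}{2mm}\medbreak\par}
\begin{document}
\title{Hilbert irreducibility along the orbits \\
of an automorphism over a function field}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle
\setcounter{section}{-1}

\section{Introduction}

Let $f$ be an endomorphism of a quasi-projective variety $X$ over a field $K$ of characteristic $0$. Given $x\in X(K)$ and a finite morphism $\pi:Y\rightarrow X$, put
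$$N_\pi=\{n\in\N:\ f^n(x)\in\pi(Y(K))\}.$$
If $\pi$ is a closed immersion, the dynamical Mordell--Lang conjecture says that $N_\pi$ is a finite union of arithmetic progressions. This is a theorem when $f$ is an automorphism \cite{BGT}. If $\pi$ is surjective, describing $N_\pi$ amounts to proving Hilbert's irreducibility theorem along the orbit. Cahn, Jones and Spear \cite{CJS} conjectured that $N_\pi$ has the same structure when $X=\p^1$, $\deg f\geq2$ and $K$ is finitely generated. They report a proof by Hyde and Zieve, and they raise the question for arbitrary quasi-projective varieties.

In higher dimension, the literature deals mainly with algebraic groups. For translations on a torus, the problem contains Pisot's conjecture on perfect powers in linear recurrences, proved by Zannier \cite{Z1}, \cite{Z2}. Abelian varieties are treated in \cite{CDJLZ}. Over function fields, Guo, Sun and Wang \cite{GSW} proved a version of Pisot's conjecture, and Javanpeykar \cite{Ja} proved Hilbert irreducibility for abelian varieties. Without a group law, the approach outlined in \cite{CJS} depends on the Bombieri--Lang conjecture.

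We answer the function field form of the question for all automorphisms, up to a set of density zero. From now on, $K=k(C)$, where $C$ is a smooth projective curve over an algebraically closed field $k$ of characteristic $0$. Density always means upper Banach density.

\begin{theo}\label{main}
Let $f$ be an automorphism of a quasi-projective variety $X$ over $K$, let $x\in X(K)$, and let $\pi:Y\rightarrow X$ be a finite morphism. Then $N_\pi$ is the union of finitely many arithmetic progressions and of a set of density zero.
\end{theo}

There is no assumption on the dimension or on the dynamical degrees. The proof also tells when the progressions occur. A {\it cover} of $X$ is a finite surjective morphism from a normal, geometrically integral variety $Y$. It is {\it periodic} if a positive power of $f$ lifts to an automorphism of $Y$.

\begin{theo}\label{main2}
Assume moreover that $X$ is smooth and that the orbit of $x$ is Zariski dense. Suppose that no non-constant rational function on a periodic cover has bounded height along a $K$-rational orbit lying over that of $x$. Then every cover $\pi$ for which $N_\pi$ has positive density is periodic.
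\end{theo}

A condition on heights is needed here, since every point in the orbit of $0$ under $z\mapsto z+1$ is a square in $K$. Proposition \ref{structure} describes the general case. We do not prove that the exceptional set in Theorem \ref{main} is finite, and our proof applies neither to non-invertible maps nor to a single orbit over a number field.

A variety has the Hilbert property if its rational points are not contained in a thin set, that is, in the union of a proper closed subset and of finitely many sets $\pi(Y(K))$, with $\pi$ a cover of degree at least $2$. Corvaja and Zannier asked whether simply connected smooth projective varieties with dense rational points have this property (see \cite{CZ}, \cite{FJ}). We obtain:

\begin{coro}\label{hk}
Let $X$ be a projective irreducible holomorphic symplectic variety of geometric Picard number $2$, with an automorphism $f$ of infinite order, both defined over a finitely generated field $k_0\subset\C$. Then $X$ has the Hilbert property over $k_0(X)$. If the iterates of some curve $\p^1_{k_0}\rightarrow X$ are Zariski dense, it has the Hilbert property over $k_0$.
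\end{coro}

The proof studies how the curves $f^n(x)$ meet a non-periodic component $D$ of the branch divisor. It rests on two height estimates, established in section \ref{estimates}. The first says that, on average, the orbit has negligible intersection with a non-periodic subvariety of codimension at least $2$. Bounds of this kind go back to \cite{BCZ}; Matsuzawa \cite{Ma} obtained one for orbits under an inequality between dynamical and arithmetic degrees. The second says that heights on the Galois closure of $Y$ are, on average, invariant under the inertia groups above $D$. For both we use the polarization $\sum t_i(f^i)^*H_0$, with $H_0$ ample and with weights $t_i$ adapted to the orbit. This choice removes all conditions on dynamical degrees.

In section \ref{branch}, we use the fact that a curve on $Y$ which meets the ramification divisor projects to a curve tangent to $D$. Tangency is a condition of codimension $2$ on first jets, so the two estimates show that the orbit seldom meets $D$. The idea of differentiating and then bounding a greatest common divisor comes from \cite{CZ08}. The unit equation now makes $D$ vertical for an invariant fibration, and we conclude by induction on the dimension. The last section deals with the part of the orbit which has bounded height.

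\section{Preliminaries\label{preli}}

Varieties are geometrically integral and quasi-projective. We write $x_n=f^n(x)$. The letter $v$ denotes a closed point of $C$ and its valuation, and $h(a_0:\ldots:a_r)=-\sum_v\min_iv(a_i)$. The symbol $c_v$ stands for a family of constants $c_v\geq0$, almost all zero, which may change from line to line.

A set $N\subset\N$ has positive density if and only if $\mu(N)>0$ for some translation invariant, finitely additive probability measure $\mu$ on $\N$. In this case, for all $m,r\geq1$, there are multiples $0=i_1<\ldots<i_r$ of $m$ such that
\begin{equation}\label{rec}
\mu\big((N-i_1)\cap\ldots\cap(N-i_r)\big)>0.
\end{equation}
Indeed, the sum of the characteristic functions of sufficiently many sets $N-mi$ has integral greater than $r$.

\begin{lemm}\label{periodic}
A cover of a smooth variety $X$ is periodic if and only if all components of its branch divisor are periodic under $f$.
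\end{lemm}
{\bf Proof.} The condition is clearly necessary. If it holds, then $Y$ is \'etale over a dense invariant open set $U$, by purity. As $\pi_1(U_{\overline K})$ is topologically finitely generated, $U_{\overline K}$ has finitely many \'etale covers of each degree. Hence a power of $f$ lifts to an automorphism $g$ of $Y_{\overline K}$. After passing to a further power, $g$ commutes with the finite group $A$ of deck transformations. The Galois conjugates of $g$ lie in $Ag$, so $g^{|A|}$ is defined over $K$.
\cqfd

Fix a non-zero $k$-derivation $\partial$ of $K$. The prolongation $JX\rightarrow X$ is the affine morphism carrying the universal derivation $\delta:\cO_X\rightarrow\cO_{JX}$ which extends $\partial$. It is functorial in $X$. Each $P\in X(K)$ has a canonical lift $\nabla P\in JX(K)$, given by $(\delta a)(\nabla P)=\partial(a(P))$. The sets $\{P:\nabla^sP\in Z\}$, with $Z$ closed in an iterated prolongation $J^sX$, are called Kolchin closed. They define a noetherian topology on $X(K)$, by the Ritt--Raudenbush theorem \cite{Ko}.

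\begin{lemm}\label{kolchin}
There is $m\geq1$ such that, for each $r$, every Kolchin closed set contains $x_{mn+r}$ either for all $n$ or for finitely many $n\in\N$.
\end{lemm}
{\bf Proof.} As $f$ is a homeomorphism, we may take $r=0$. Choose $m$ such that the Kolchin closure $\Sigma_m$ of $\{x_{mn}:n\in\Z\}$ is minimal. Suppose that a closed set $Z\subset J^sX$ contains $\nabla^sx_{mn}$ for infinitely many $n\in\N$. By the dynamical Mordell--Lang theorem for automorphisms \cite{BGT}, it does so for all $n$ in a progression $a+b\N$. The Zariski closure of the corresponding points is mapped into itself by $J^sf^{mb}$, hence onto itself. So our Kolchin closed set contains $f^{ma}(\Sigma_{mb})=\Sigma_m$.
\cqfd

We call $(X,f,x)$ a {\it system} if $X$ is smooth, the orbit of $x$ is Zariski dense, and Lemma \ref{kolchin} holds with $m=1$. The sequence $(x_n)$ is then {\it generic}: a proper closed subset contains $x_n$ for only finitely many $n$. The orbit lies in every non-empty invariant open set.

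The points of $\p^r(K)$ of height $e$ are the $k$-points of the scheme $\mathrm{Mor}_e$ of morphisms $C\rightarrow\p^r$ of degree $e$. We can thus speak of constructible sets of points of bounded height on a $K$-variety, and $K$-morphisms induce constructible maps between them.

\begin{lemm}\label{bounded}
Let $(X,f,x)$ be a system, let $\varphi:X\dashrightarrow\p^r$ be a rational map, and let $\Sigma\subset\p^r(K)$ be a constructible set of bounded height. Then the set of $n$ with $\varphi(x_n)\in\Sigma$ is finite or cofinite. In particular, $h(\varphi(x_n))$ is bounded or tends to infinity.
\end{lemm}
{\bf Proof.} It suffices to show that $\Sigma$ is a Boolean combination of Kolchin closed sets. Let $\mathcal N$ be a line bundle of large degree on $C$, and let $\Pi$ be the projective space of $(r+1)$-tuples of its sections. Each $w\in\Pi(k)$ defines a point $[w]\in\p^r(K)$. The set $\Pi_e$ where $h([w])\leq e$ is closed, and a closed subset of $\mathrm{Mor}_e$ has the form $[W]\setminus[\Pi_{e-1}]$, with $W\subset\Pi$ closed.

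The equality $[w]=P$ is a linear system $A(P)w=0$ with coefficients in $K$. By the Wronskian criterion, its solutions over $k$ span the space of solutions over $\overline K$ of the system $\partial^s(A(P))w=0$, $0\leq s\leq\dim\Pi$. Thus $P\in[W]$ if and only if this space meets $W_{\overline K}$. This is a closed condition on a jet of $P$.
\cqfd

Let $F_X\subset K(X)$ be the field of functions whose height is bounded along the orbit. It contains $K$, is algebraically closed in $K(X)$, and satisfies $f^*F_X=F_X$. A prime divisor is {\it vertical} for a subfield $F$ if its valuation is non-trivial on $F$.

A system $(X_1,f_1,y)$ {\it lies over} $(X,f,x)$ if there is a dominant, generically finite morphism $X_1\rightarrow X$ which intertwines $f_1$ with a positive power of $f$ and maps $y$ into the orbit of $x$. We say that $(X,f,x)$ is {\it saturated} if $F_{X_1}$ is algebraic over $F_X$ for every such system. Maximizing the transcendence degree of $F_{X_1}$ shows that there is a saturated system over any given one. A system lying over a saturated system is saturated.

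\begin{lemm}\label{quotient}
Let $(X,f,x)$ be a saturated system. Let $F\supset F_X$ be a subfield which is algebraically closed in $K(X)$, with $f^*F=F$. After replacing $X$ by an invariant open set, there are a saturated system $(B,g,b)$ with $K(B)=F$ and a smooth morphism $p:X\rightarrow B$ inducing the inclusion of fields, with $pf=gp$ and $p(x)=b$.
\end{lemm}
{\bf Proof.} The field $F$ defines a rational fibration with geometrically integral generic fiber $X_\eta$. The closure $R$ of $X_\eta\times_FX_\eta$ in $X\times X$ is invariant under $f\times f$, symmetric, and contains the diagonal. Replace $X$ by the largest open set over which the first projection of $R$ is flat. Then $R\times_XR$ is integral, and its generic point maps into $R$ under the outer projection. So $R$ is a closed flat equivalence relation.

The quotient $X/R$ is a separated algebraic space of finite type (\cite{St}, Tag 04S6). It has function field $F$, and $f$ acts on it. Take its largest open smooth subscheme. By \cite{Be}, a normal separated scheme of finite type over $\overline K$ has finitely many maximal quasi-projective open subsets. Their intersection is invariant and defined over $K$; this is $B$. We then restrict to the invariant open subset of $X$ which maps smoothly to $B$.

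Finally, let $B_1$ be a system over $B$. We may assume that $B_1\rightarrow B$ is \'etale. After passing to a power, $X\times_BB_1$ is a system over $X$, and so $F_{B_1}$ is algebraic over $F_X=F_B$.
\cqfd

\section{Two height estimates\label{estimates}}

In this section, $X$ has dimension $d$ and may be singular. We assume that $(x_n)$ is generic and that $h_n:=1+h(x_n)$ tends to infinity. The ratios $h_{n+1}/h_n$ and $h_n/h_{n+1}$ are bounded. We fix an invariant measure $\mu$ as above and a set $N\subset\N$.

Let $(y_n)_{n\in N}$ be a generic sequence of $K$-points of a variety $Y$, with $h(y_n)=O(h_n)$; for instance $y_n=x_n$. For $a\in K(Y)$, we abbreviate $v(a(y_n))$ to $v(a)$. For a finite set $\Phi\subset K(Y)$, put
$$\lambda_\Phi=\max\big(0,\max_{a\in\Phi}-v(a)\big).$$
Let $R\subset K(Y)$ be a noetherian $K$-algebra and $\mathfrak a=(a_1,\ldots,a_r)$ a non-zero ideal. Write $v(\mathfrak a)=\min v(a_i)$, and define
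$$\nu_R(\mathfrak a)=\inf_{\Phi\subset R}\ \int_N\frac1{h_n}\sum_v\big(v(\mathfrak a)-\lambda_\Phi\big)^+\,d\mu(n).$$
A sum of two functions $\lambda_\Phi$ with $\Phi\subset R$ is again of this form. It follows that $\nu_R(\mathfrak a)$ is independent of the generators, that it does not increase when $\mathfrak a$ grows, and that $\nu_R(\mathfrak{ab})\leq\nu_R(\mathfrak a)+\nu_R(\mathfrak b)$.

If $R$ is the local ring of an irreducible closed subset $W$ and $\mathfrak a$ is its maximal ideal, we write $\nu(W)$. This number measures the intersection of the sequence with $W$ at general points of $W$.

\begin{lemm}\label{local}
If $\nu_{R_{\mathfrak p}}(\mathfrak pR_{\mathfrak p})=0$ for all primes $\mathfrak p\supset\mathfrak a$, then $\nu_R(\mathfrak a)=0$.
\end{lemm}
{\bf Proof.} Otherwise, let $\mathfrak p\supset\mathfrak a$ be maximal with $\nu_R(\mathfrak p)>0$. The properties above show that $\mathfrak p$ is prime. Given a finite set $\Phi\subset R_{\mathfrak p}$, choose $s\in R\setminus\mathfrak p$ with $\Psi:=s\Phi\cup\{s\}\subset R$. Then $\lambda_\Phi\leq v(s)+\lambda_\Psi$. For any finite $\Psi'\subset R$, we get
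$$(v(\mathfrak p)-\lambda_\Psi-\lambda_{\Psi'})^+\leq(v(\mathfrak p)-\lambda_\Phi)^++\big(\min(v(\mathfrak p),v(s))-\lambda_{\Psi'}\big)^+.$$
Hence $\nu_R(\mathfrak p)\leq\nu_{R_{\mathfrak p}}(\mathfrak pR_{\mathfrak p})+\nu_R(\mathfrak p+sR)=0$, a contradiction.
\cqfd

\begin{prop}\label{gcd}
If $W\subset X$ is irreducible, non-periodic and of codimension at least $2$, then $\nu(W)=0$.
\end{prop}

For the second estimate, let $M$ be a finite Galois extension of $L=K(X)$, with group $G$. Let $\widetilde X$ be the normalization of $X$ in $M$, and choose any points $z_n\in\widetilde X(\overline K)$ above $x_n$. A {\it divisor of $M$} will be a $\Q$-Cartier divisor on a normal projective model of $M$, identified with its pull-backs to higher models. For such a divisor $E$, put
$$\ell(E)=\int_N\frac{h_E(z_n)}{h_n}\,d\mu(n).$$
This is a well defined linear form, non-negative on effective divisors.

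\begin{prop}\label{symmetry}
Assume that $X$ is smooth. If $\gamma\in G$ lies in an inertia group above a non-periodic prime divisor $D\subset X$, then $\ell(\gamma^*E)=\ell(E)$ for all $E$.
\end{prop}

Both proofs end with the following averaging argument.

\begin{lemm}\label{average}
For each finite set $I\subset\N$, there is a finite set $\mathcal T_I$ of vectors $(t_i)_{i\in I}$ of positive integers with the following property. Let $\kappa>0$, and let $0\leq\theta(n)\leq A h_n$ for large $n$. Suppose that for each $t\in\mathcal T_I$ there is $I'\subset I$ with $|I\setminus I'|\leq|I|^{3/4}$ and
\begin{equation}\label{weighted}
\kappa\sum_{i\in I'}t_i\theta(n+i)\leq A\sum_{i\in I}t_ih_{n+i}+O(1)
\end{equation}
for large $n$. Then $\int_\N\theta(n)h_n^{-1}\,d\mu\leq2A/\kappa+A|I|^{-1/4}$.
\end{lemm}
{\bf Proof.} Given $n$, put $m_n=\max_{i\in I}h_{n+i}$ and $t_i=\lceil m_n/h_{n+i}\rceil$. These vectors form a finite set $\mathcal T_I$, and $m_n\leq t_ih_{n+i}\leq2m_n$. Dividing (\ref{weighted}) by $\kappa m_n$ gives
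$$\sum_{i\in I}\frac{\theta(n+i)}{h_{n+i}}\leq\frac{2A|I|}{\kappa}+A|I|^{3/4}+o(1).$$
Now integrate, using the invariance of $\mu$.
\cqfd

In each application we shall have big and nef divisors $H_i$, $i\in I$, and we shall put
\begin{equation}\label{tau}
H=\sum_{i\in I}t_iH_i,\qquad\tau_i=\frac{t_iH_i\cdot H^{d-1}}{H^d},\qquad I'=\{i:\tau_i\leq|I|^{-3/4}\}.
\end{equation}
As $\sum\tau_i=1$, we have $|I\setminus I'|\leq|I|^{3/4}$. We also use Siu's inequality
$$\vol(E_1-E_2)\geq E_1^d-dE_1^{d-1}\cdot E_2$$
for nef divisors $E_1,E_2$ (\cite{La}, 2.2.15 and 2.2.33).

\medskip

\noindent{\bf Proof of Proposition \ref{gcd}.} Let $(R,\mathfrak m)$ be the local ring of $W$, and let $c\geq2$ be its dimension. Let $w_1,\ldots,w_l$ be the valuations of the exceptional components of the normalized blow-up of $\mathfrak m$. An element $s\in R$ with $w_j(s)\geq q\,w_j(\mathfrak m)$ for all $j$ is integral over $\mathfrak m^q$. It therefore satisfies
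\begin{equation}\label{integral}
v(s)\geq q\,v(\mathfrak m)-\lambda_\Phi
\end{equation}
for some finite $\Phi\subset R$.

The residue field of $w_j$ has transcendence degree $c-1$ over $R/\mathfrak m$. So $w_j$ is the first component of a surjective valuation $\mathbf w_j:L^*\rightarrow\Z^c$, for the lexicographic order, which is non-negative on $R$. The values of $\mathbf w_j$ on $R$ with first component less than $q\,w_j(\mathfrak m)$ define a strict chain of ideals containing $\mathfrak m^q$. Their number is thus at most
\begin{equation}\label{length}
\mathrm{length}(R/\mathfrak m^q)=O(q^c).
\end{equation}
Choose a very ample divisor $H_0$ on a compactification $\overline X$ which has, for each $j$, $c+1$ sections whose $\mathbf w_j$-values are affinely independent.

Fix an integer $\kappa\geq1$, a large finite set $I$, and $t\in\mathcal T_I$. Let $P$ be the closure of $X$ embedded in $\overline X^I$ by $(f^i)_{i\in I}$, and let $H_i$ be the pull-back of $H_0$ from the $i$-th factor. We use the notation (\ref{tau}), and put $T=\lfloor|I|^{3/4}/(2d)\rfloor$. For $i\in I'$, the divisor $H-Tt_iH_i$ is big by Siu's inequality.

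Transport the valuations to $W_i=f^{-i}(W)$, and trivialize $H$ at the generic point of $W_i$ by a global section $b_i$. Let $q$ be large and divisible. Multiplying a non-zero section of $q(H-Tt_iH_i)$ by monomials in sections of $H_i$, we see that $\mathbf w_j$ takes at least $(qTt_i)^c/c!$ values on $H^0(qH)$. Multiplication by a section of value $\beta$ embeds the graded piece of $H^0(qH)$ of degree $\alpha$ into the graded piece of $H^0(2qH)$ of degree $\alpha+\beta$. Hence every graded piece of $H^0(qH)$ has dimension at most
$$c!\,h^0(2qH)/(qTt_i)^c.$$
Now impose on $s\in H^0(qH)$ the conditions $w_j(s)\geq q\kappa t_i\,w_j(\mathfrak m)$ along $W_i$, for all $j$ and all $i\in I'$. By (\ref{length}), they define a subspace of codimension
$$O\big(|I|(\kappa/T)^c\,h^0(qH)\big),$$
with a constant independent of $I$ and $t$. As $c\geq2$, there is a non-zero solution $s$ once $|I|$ is large in terms of $\kappa$.

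Put $\sigma_v=\max_bv(s/b^q)$, where $b$ runs through a finite set spanning $H^0(H)$ and containing the $b_i$. This is a local height for $\dv s$. So $\sigma_v\geq-c_v$ and $\sum_v\sigma_v=q\,h_H(x_n)+O(1)$. Let $(R_i,\mathfrak m_i)$ be the local ring of $W_i$. By (\ref{integral}), there are finite sets $\Phi_i\subset R_i$ with
\begin{equation}\label{gain}
\sigma_v+c_v\geq q\kappa t_i\,(v(\mathfrak m_i)-\lambda_{\Phi_i})^+,\qquad i\in I'.
\end{equation}
The $W_i$ are distinct and have the same dimension. For $i\neq i'$, there is thus a function $a\in\mathfrak m_i$ with $1/a\in\mathfrak m_{i'}$. After enlarging the $\Phi_i$, we have $v(\mathfrak m_i)-\lambda_{\Phi_i}\leq v(a)$ and $v(\mathfrak m_{i'})-\lambda_{\Phi_{i'}}\leq-v(a)$. At each $v$, at most one of the right hand sides of (\ref{gain}) is then non-zero, and we may replace them by their sum.

Let $\Phi\subset R$ contain all the $\Phi_i$, transported back to $W$, for all $t\in\mathcal T_I$. Summing over $v$ gives (\ref{weighted}) for $\theta(n)=\sum_v(v(\mathfrak m)-\lambda_\Phi)^+$, with $A$ independent of $\kappa$, $I$ and $\Phi$. By Lemma \ref{average}, $\nu(W)\leq2A/\kappa+A|I|^{-1/4}$, which is arbitrarily small.
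\cqfd

\noindent{\bf Proof of Proposition \ref{symmetry}.} We may assume that $E$ lives on a model $Z$ on which $G$ acts. Put $\eta=E-\gamma^*E$. Its average under any subgroup containing $\gamma$ is zero. Choose $H_0$ pulled back from an ample divisor on $Z/G$, such that $H_0\pm\eta$ are ample.

As $D$ is non-periodic, there is $m$ such that $f^j(D)$ is unramified in $M$ for $|j|\geq m$. Fix $\kappa\geq1$, a large finite set $I\subset m\N$, and $t\in\mathcal T_I$. Let $\widetilde X_i$ be $\widetilde X$, with its map to $X$ composed with $f^{-i}$. For large $n$, the point $(z_{n+i})_{i\in I}$ lies on a dominant component of the fiber product of the $\widetilde X_i$ over $X$. Fix such a component, and let $H_i,\eta_i$ be the pull-backs of $H_0,\eta$ from the $i$-th factor. The $H_i$ are divisors of $L$, and we use the notation (\ref{tau}). We claim that, for $|I|$ large in terms of $\kappa$,
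$$\Lambda=H+\kappa\sum_{i\in I'}\epsilon_it_i\eta_i$$
is big for all signs $\epsilon_i=\pm1$.

We divide volumes and intersection numbers on a finite extension of $L$ by its degree, so that they are invariant under pull-back. Relabel the elements of $I'$ as $1,2,\ldots$ Let $L_s$ be the compositum of the first $s$ function fields, with $L_0=L$. Let $\Lambda_s$ be the corresponding partial sum, with $\Lambda_0=H$; it is a divisor of $L_s$. The translate of $D$ which belongs to the $s$-th factor is unramified in $L_{s-1}$. Hence $\Gal(L_s/L_{s-1})$ contains an element acting on this factor as $\gamma$. It follows that $\eta_s$ has average zero under this group, and that $\Lambda_s$ has average $H$ under $\Gal(L_s/L)$.

Suppose that $\Lambda_{s-1}$ is big. Let $Q$ be $1/q$ times the moving part of $|q\Lambda_{s-1}|$, on a model where it is free. By Fujita's approximation theorem (\cite{La}, section 11.4), $Q^d$ can be taken arbitrarily close to $\vol\Lambda_{s-1}$. Put $\Theta=\kappa t_sH_s$ and $\zeta=\kappa\epsilon_st_s\eta_s$. Then $\Theta\pm\zeta$ are nef, and $Q^{d-1}\cdot\zeta=0$ by averaging. Siu's inequality gives
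\begin{eqnarray*}
\vol\Lambda_s\ \geq\ \vol(Q+\zeta)&\geq&(Q+\Theta+\zeta)^d-d(Q+2\Theta)^{d-1}\cdot\Theta\\
&\geq&Q^d-A_d\sum_{j=2}^dQ^{d-j}\cdot\Theta^j,
\end{eqnarray*}
where $A_d$ depends only on $d$. This expansion is the one used in \cite{BFJ}.

Let $\overline Q$ be the average of $Q$ under $\Gal(L_{s-1}/L)$. It is nef, and $H-\overline Q$ is $\Q$-linearly equivalent to an effective divisor. As $\Theta$ is Galois invariant, the Khovanskii--Teissier inequalities (\cite{La}, section 1.6) show that the product of $\Theta^j$ with any $d-j$ conjugates of $Q$ is at least $Q^{d-j}\cdot\Theta^j$. They also show that $j\mapsto H^{d-j}\cdot\Theta^j$ is log-concave. Therefore
$$Q^{d-j}\cdot\Theta^j\leq\overline Q^{\,d-j}\cdot\Theta^j\leq H^{d-j}\cdot\Theta^j\leq(\kappa\tau_s)^jH^d.$$
For $|I|^{3/4}\geq\kappa$, each step thus lowers the volume by at most $dA_d\kappa^2|I|^{-3/2}H^d$. There are at most $|I|$ steps, and the claim follows.

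The height attached to a big divisor is bounded below outside a proper closed subset. There are finitely many components and choices of signs. For each $n$, take $\epsilon_i$ opposite to the sign of $h_\eta(z_{n+i})$. We obtain (\ref{weighted}) for $\theta(n)=|h_\eta(z_n)|$, with $A$ independent of $\kappa$ and $I$. Lemma \ref{average} gives $\ell(\eta)=0$.
\cqfd

\section{Study of the branch divisor\label{branch}}

This section contains the proof of the following statement.

\begin{prop}\label{structure}
Let $(X,f,x)$ be a saturated system, and let $\pi:Y\rightarrow X$ be a cover such that $N_\pi$ has positive density. Then every component of the branch divisor is periodic or vertical for $F_X$.
\end{prop}

There is nothing to prove if $F_X=K(X)$. In sections \ref{sectangent} and \ref{secfibration} we may thus assume, by Lemma \ref{bounded}, that $h_n\rightarrow\infty$. We fix $\mu$, a set $N\subset N_\pi$ with $\mu(N)>0$, and points $y_n\in Y(K)$ above $x_n$ for $n\in N$.

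\subsection{A tangency argument\label{sectangent}}

Let $X'\subset JX$ be the Zariski closure of the points $\nabla x_n$. By the definition of a system, $X'$ is a variety in which these points form a generic orbit of the automorphism $f'=Jf$. Their heights are comparable to $h_n$.

Let $D\subset X$ be a prime divisor which is neither periodic nor vertical for $F_X$, and let $u$ be a uniformizer of $\cO_{X,D}$. Let $R$ be the coordinate ring of $X'\times_X\mathrm{Spec}\,\cO_{X,D}$. It is generated by $\cO_{X,D}$ and $\delta(\cO_{X,D})$. The next proof adapts Jouanolou's argument with logarithmic forms \cite{Jo}.

\begin{lemm}\label{codimtwo}
Every prime ideal of $R$ containing $u$ and $\delta u$ has height at least $2$.
\end{lemm}
{\bf Proof.} Suppose that $u$ and $\delta u$ vanish on a prime divisor $E\subset X'$ which dominates $D$. The divisors $E_i=f'^{-i}(E)$ are distinct, and $u_i=u\circ f^i$ and $\delta u_i$ vanish on $E_i$.

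Let $L_1$ be the algebraic closure of $L=K(X)$ in $L'=K(X')$. It is stable under $f'$, so after passing to a power it is the function field of a system over $X$. The derivation $\delta$ extends to $L_1\rightarrow L'$; let $L_c$ be its kernel. For $a\in L_1$, differentiating the minimal polynomial gives $\partial(a(\nabla x_n))=(\delta a)(\nabla x_n)$ for large $n$. The elements of $L_c$ therefore take values in $k$ along the orbit. By saturation, they are algebraic over $F_X$.

We now regard these fields as function fields over $k$. Choose smooth affine $k$-models and smooth morphisms $\cX'\rightarrow\cX_1\rightarrow\cX_0$ for $L'\supset L_1\supset L$. We may assume that the non-empty fibers of the first morphism are irreducible and that $\delta(\cO(\cX_1))\subset\cO(\cX')$. For large $i$, $E_i$ defines a prime divisor of $\cX'$ with uniformizer $u_i$. It is the inverse image of a prime divisor $\Delta_i\subset\cX_1$. The valuation of $\Delta_i$ is trivial on $F_X$, hence on $L_c$.

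Let $\Gamma\subset L_1^*$ be the group of functions whose divisor on $\cX_1$ is supported on these $\Delta_i$. The $\Delta_i$ are all defined over one finitely generated field, and the class group of a normal variety over such a field is finitely generated \cite{Ka}. So the divisors of the elements of $\Gamma$ form a group of infinite rank.

For $\varphi\in\Gamma$, the function $\delta\varphi/\varphi$ is regular on $\cX'$, because $\delta u_i/u_i$ is regular along $E_i$. Its poles on a normal compactification of $\cX'$ are bounded independently of $\varphi$. Indeed, the valuation of a boundary component is trivial or divisorial on $L_1$, and in both cases the forms $d\varphi/\varphi$ lie in a finitely generated module over its valuation ring. Thus the functions $\delta\varphi/\varphi$ span a finite dimensional $k$-vector space.

Let $\iota:\Omega_{L_1/L_c}\rightarrow L'$ be the linear map defined by $\delta$. Taking $k$-linear combinations of the $d\varphi/\varphi$, we obtain infinitely many closed forms in $\ker\iota$ with linearly independent vectors of residues along the $\Delta_i$. These forms are linearly independent over $L_c$. Choose among them $\omega_1,\ldots,\omega_r$, independent over $L_1$, and another one which can be written $\sum a_j\omega_j$ with $a_j\in L_1$. Then $\sum da_j\wedge\omega_j=0$. By Cartan's lemma, each $da_j$ lies in the span of the $\omega_j$, so $\delta a_j=0$. Hence all $a_j$ lie in $L_c$, a contradiction.
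\cqfd

\begin{coro}\label{ramified}
If $\pi$ is ramified along a prime divisor $D'\subset Y$ above $D$, then $\nu(D')=0$ for the sequence $(y_n)_{n\in N}$.
\end{coro}
{\bf Proof.} A prime of $R$ containing $u$ defines a subvariety of $X'$ which dominates $D$, and is therefore non-periodic. Lemma \ref{codimtwo}, Proposition \ref{gcd} applied to $X'$, and Lemma \ref{local} give $\nu_R(u,\delta u)=0$.

Every $a\in K$ satisfies $v(\partial a)\geq2\min(0,v(a))-c_v$. Hence, for each finite $\Psi\subset R$, there is a finite $\Phi\subset\cO_{X,D}$ with $\lambda_\Psi\leq\lambda_\Phi+c_v$. Let $\xi$ be a uniformizer of $\cO_{Y,D'}$, and write $u=\xi^2a$ with $a\in\cO_{Y,D'}$. The values of these functions at $y_n$ lie in $K$ and satisfy
$$\partial u=\xi\,(2a\,\partial\xi+\xi\,\partial a).$$
So $v(\xi)-\lambda_{\Phi'}\leq\min(v(u),v(\delta u))+c_v$ for some finite $\Phi'\subset\cO_{Y,D'}$. The two inequalities give $\nu(D')\leq\nu_R(u,\delta u)$.
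\cqfd

\subsection{Construction of an invariant fibration\label{secfibration}}

For a set $N'$ of positive measure, put
$$F(N')=\Big\{\varphi\in K(X):\ \int_{N'}\frac{h(\varphi(x_n))}{h_n}\,d\mu=0\Big\}.$$
This is a field containing $F_X$, and it is algebraically closed in $K(X)$. It differs from $K(X)$, as it cannot contain all affine coordinates. We shrink $N$ so that $F=F(N)$ has maximal transcendence degree. Then $F(N')=F$ for every $N'\subset N$ of positive measure.

By (\ref{rec}), there is $m>0$ such that $N'=N\cap(N-m)$ has positive measure. We have $(f^m)^*F\subset F(N')=F$. Comparing transcendence degrees gives $(f^m)^*F=F$.

\begin{lemm}\label{units}
A non-periodic prime divisor $D\subset X$ with $\nu(D)=0$ is vertical for $F$.
\end{lemm}
{\bf Proof.} Over an open subset $C^0\subset C$, extend $X$ to a smooth scheme, $f$ to an automorphism and $x$ to a section. For a proper irreducible closed set $Z\subset X$, let $S_n(Z)$ be the set of $v\in C^0$ where the section $x_n$ meets the closure of $Z$. We claim that
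\begin{equation}\label{few}
\int_N|S_n(Z)|\,h_n^{-1}\,d\mu=0
\end{equation}
for every irreducible closed $Z\subset D$. If $Z$ is periodic, then $S_n(Z)=S_0(f^{-n}(Z))$ has bounded cardinality. Otherwise $\nu(Z)=0$, by assumption or by Proposition \ref{gcd}. Given a finite set $\Phi\subset\cO_{X,Z}$, there are proper irreducible closed subsets $Z_1,\ldots,Z_r$ of $Z$ such that $v(\mathfrak m_Z)-\lambda_\Phi\geq1$ for all $v\in S_n(Z)\setminus\bigcup S_n(Z_j)$ outside a fixed finite set. So (\ref{few}) follows by induction on $\dim Z$.

We now argue as for integral points on the complement of many divisors \cite{Vo}. The classes of the $D_i=f^{-i}(D)$ generate a group of finite rank, again by \cite{Ka}. Apply (\ref{rec}) with $r$ large, and let $N'\subset N$ be the resulting intersection. There are functions $\varphi_0,\ldots,\varphi_d$ with linearly independent divisors supported on $D_{i_1},\ldots,D_{i_r}$. By (\ref{few}), their values at $x_n$ are units outside a set $S_n\subset C$ with $\int_{N'}|S_n|h_n^{-1}d\mu=0$.

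These $d+1$ functions satisfy a non-trivial relation $\sum a_\alpha\varphi^\alpha=0$ over $K$. We choose it without vanishing proper subsums, and this remains true at $x_n$ for large $n$. By the theorem of Brownawell and Masser \cite{BM}, the ratio of two terms of such a sum of $S$-units has height $O(|S|+1)$, with a constant depending only on $C$ and on the number of terms. Hence a non-trivial monomial in the $\varphi_j^{\pm1}$ belongs to $F(N')=F$. Some $D_i$ with $m\mid i$ is thus vertical for $F$, and so is $D$.
\cqfd

\begin{prop}\label{vertical}
Assume that $\pi$ does not factor through a periodic cover of degree at least $2$. Then every non-periodic component $D$ of its branch divisor is vertical for $F$.
\end{prop}
{\bf Proof.} We may assume that $D$ is not vertical for $F_X$. Let $M$ be the Galois closure of $K(Y)/K(X)$, with group $G$, and let $G_Y$ be the subgroup fixing $K(Y)$. Choose the points $z_n$ of section \ref{estimates} above $y_n$ for $n\in N$. Let $G_0$ be the normal subgroup generated by the inertia groups above all non-periodic prime divisors. The fixed field of $G_YG_0$ defines a periodic cover by Lemma \ref{periodic}. Thus $G=G_YG_0$.

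For a normalized valuation $w$ of $M$ above $D$, put
$$\widetilde\nu(w)=\inf\{\ell(E):\ E\geq0,\ w(E)\geq1\}.$$
By Proposition \ref{symmetry}, $\widetilde\nu$ is invariant under $G_0$. The inertia group of $w$ is non-trivial, and the conjugates of $G_Y$ have trivial intersection. Since $G=G_YG_0$, some $G_0$-conjugate $w'$ of $w$ has an inertia group not contained in $G_Y$. It therefore lies above a ramified divisor $D'\subset Y$. The functions $(v(\xi)-\lambda_\Phi)^+$ which define $\nu(D')$ are local heights of effective divisors $E$ with $w'(E)\geq1$. By Corollary \ref{ramified},
$$\widetilde\nu(w)=\widetilde\nu(w')\leq\nu(D')=0.$$

Given $\varepsilon>0$, we can thus find $E\geq0$ with $\ell(E)<\varepsilon$ and $w(E)\geq w(u)$ for all $w$ above $D$. Then $E\geq\dv u$ over an affine neighborhood $U$ of the generic point of $D$. Work on a model of $M$ dominating $\overline X$. Every prime divisor which does not meet the inverse image of $U$ is a pole of one of the generators of $\cO(U)$. If $\Phi$ consists of high powers of these generators, then $E$ dominates the divisor whose local height is $(v(u)-\lambda_\Phi)^+$. So $\nu(D)<\varepsilon$. Hence $\nu(D)=0$, and Lemma \ref{units} applies.
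\cqfd

\subsection{Case where $Y$ is \'etale over the generic fiber\label{secetale}}

Let $Y_i$ denote $Y$, regarded as a cover of $X$ by $f^{-i}\circ\pi$. The next lemma combines the pigeonhole principle with the finiteness of the set of covers of given degree and branch locus. According to \cite{CJS}, these are also the tools of Hyde and Zieve for curves. No assumption on heights is needed.

\begin{lemm}\label{pigeon}
Let $p:X\rightarrow B$ and $F=K(B)$ be as in Lemma \ref{quotient}, and assume that $Y$ is \'etale over the generic fiber of $p$. Let $y_n\in Y(K)$ lie above $x_n$, for $n$ in a set of positive density. Then there are $j>0$ and a dominant component $P$ of $Y\times_XY_j$ with the following properties:
\begin{enumerate}
\item $(y_n,y_{n+j})\in P$ for a set of $n$ of positive density.
\item If $F''$ is the algebraic closure of $F$ in $K(P)$, then
$$K(P)=K(Y)F''=K(Y_j)F''.$$
\end{enumerate}
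\end{lemm}
{\bf Proof.} The fundamental group of the geometric generic fiber has finitely many open subgroups of index at most $\deg\pi$. Apply (\ref{rec}) with $r$ greater than their number. Some dominant component of the fiber product of $Y_{i_1},\ldots,Y_{i_r}$ contains $(y_{n+i_1},\ldots,y_{n+i_r})$ for a set of $n$ of positive density. In an algebraic closure of its function field, two of the fields $K(Y_{i_s})\overline F$ coincide. Let $P$ be the image of the component in the product of these two factors, and let $j$ be the difference of their indices. The second property follows because $K(P)$ and $\overline F$ are linearly disjoint over $F''$.
\cqfd

\noindent{\bf Proof of Proposition \ref{structure}.} We use induction on $\dim X$. Let $Y'\rightarrow X$ be a periodic cover of maximal degree through which $\pi$ factors, and let $g$ be a lift of $f^m$ to $Y'$. The $K$-points of $Y'$ above the orbit of $x$ lie in finitely many orbits of $g$. Along one of them, a set of positive density lifts to $Y(K)$. After passing to a residue class and to the smooth locus, this gives a saturated system over $X$, and it suffices to treat $Y\rightarrow Y'$. We may therefore assume the hypothesis of Proposition \ref{vertical}.

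Pass to a residue class again, so that the field $F$ of that proposition is stable under $f$. Remove from $X$ the orbits of the periodic branch components, and apply Lemma \ref{quotient}. We get a smooth morphism $p:X\rightarrow B$ to a saturated system, with $\dim B<\dim X$, such that $Y$ is \'etale over the generic fiber.

Take $j$ and $F''$ as in Lemma \ref{pigeon}, and let $B''$ be the normalization of $B$ in $F''$. The points $p(x_n)$ lift to $B''(K)$ for a set of $n$ of positive density. In particular $B''$ is geometrically integral. By induction, its branch components are periodic or vertical for $F_X$. As $p$ is smooth, the same holds for the divisors of $X$ which ramify in $K(X)F''$.

Let $\mathcal D$ be the finite set of branch components of $Y$ which are neither periodic nor vertical for $F_X$. The equality $K(Y)F''=K(Y_j)F''$ now shows that $\mathcal D=f^{-j}(\mathcal D)$. All elements of $\mathcal D$ are then periodic, so $\mathcal D$ is empty.
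\cqfd

\section{Arithmetic progressions and thin sets}

{\bf Proof of Theorem \ref{main}.} By Lemma \ref{kolchin}, after splitting $\N$ into residue classes and replacing $X$ by the smooth locus of the orbit closure, we have a system. Choose a saturated system over it, given by a morphism $\rho:X_1\rightarrow X$ and a lift of $f^m$. The images of its orbit under $f^i\circ\rho$, $0\leq i<m$, account for all large $n$. Pulling back $\pi$ by these maps, we reduce to the case of a saturated system.

Components of $Y$ which do not dominate $X$, or are not geometrically integral, contribute finitely many $n$. So does the non-normal locus of the reduced scheme $Y$. We may thus assume that $\pi$ is a cover and that $N_\pi$ has positive density. Apply Proposition \ref{structure}, and then Lemma \ref{quotient} with $F=F_X$. After shrinking $X$, the cover $Y$ is \'etale over the generic fiber of $p:X\rightarrow B$, and the points $b_n=p(x_n)$ have bounded height.

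By Lemma \ref{bounded}, there is an irreducible $k$-variety $W$, parameterizing points of $B(K)$, which contains $b_n$ for large $n$ and in which this sequence is generic. Let $B'$ be the normalization of $B$ in the algebraic closure of $F_X$ in $K(Y)$; there is a morphism $Y\rightarrow B'$. The points of $B'(K)$ above $W$ have bounded height. They form a finite union of irreducible $k$-varieties $W'$, each quasi-finite over $W$. Fix one of them, and let $N'$ be the set of $n$ for which $x_n$ has a lift $y_n\in Y(K)$ with image in $W'$. It suffices to show that if $N'$ has positive density, then there is $j>0$ such that $n+j\in N'$ for all large $n\in N'$.

Apply Lemma \ref{pigeon} to these lifts, and let $B''$ be the normalization of $B$ in $F''$. The two projections $P\rightarrow Y$ induce finite morphisms $q_0,q_1:B''\rightarrow B'$. Over a dense open subset of $B$, we have $P=Y\times_{B',q_0}B''$, since both sides are finite \'etale over $X$ and have the same function field. The set
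$$\Sigma=\{q_0(b''):\ b''\in B''(K),\ q_0(b'')\in W',\ q_1(b'')\in W'\}$$
is constructible in $W'$ and has points above $b_n$ for infinitely many $n$. Its image is therefore dense in $W$, so $\Sigma$ is dense in $W'$. Consequently $\Sigma$ contains all points of $W'$ above $b_n$ when $n$ is large.

For large $n\in N'$, we can thus choose $b''$ such that $(y_n,b'')\in P(K)$ and $q_1(b'')\in W'$. The second projection of this point is a lift of $x_{n+j}$ with image in $W'$. Hence $n+j\in N'$.
\cqfd

\noindent{\bf Proof of Theorem \ref{main2}.} By Lemma \ref{kolchin}, some residue class on which $N_\pi$ has positive density defines a system. The hypothesis implies that this system is saturated, with $F_X=K$. We conclude by Proposition \ref{structure} and Lemma \ref{periodic}.
\cqfd

\begin{rema}{\rm
Theorem \ref{main2} gives a non-linear form of Pisot's conjecture. Under its hypotheses, let $\varphi\in K(X)^*$, and suppose that $\varphi(x_n)$ is an $e$-th power in $K$ for a set of $n$ of positive density. Then the cover defined by $\varphi^{1/e}$ is periodic. By Kummer theory, $\varphi\circ f^m=\psi^e\varphi$ for some $m\geq1$ and $\psi\in K(X)^*$.}
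\end{rema}

\noindent{\bf Proof of Corollary \ref{hk}.} The automorphism $f$ acts on the N\'eron--Severi lattice as an isometry of infinite order, hence with real irrational eigenvalues. So there is no periodic hypersurface, and the degrees of the iterates of any curve are unbounded. By \cite{LB}, no positive power of $f$ preserves a rational fibration whose base has dimension strictly between $0$ and $\dim X$, and the orbit of a very general complex point is Zariski dense.

For the first assertion, choose a transcendence basis $t_1,\ldots,t_d$ of $k_0(X)$ over $k_0$. Put $k=\overline{k_0(t_2,\ldots,t_d)}$ and $K=k\cdot k_0(X)$, and let $x\in X(K)$ be the generic point. For the second, put $K=\overline{k_0}(t)$, and let $x$ be the given curve. In both cases we embed $K$ in $\C$ over $k_0$. The orbit of $x$ is dense in $X_K$. In the first case, $x$ is conjugate to a very general point. In the second, the orbit closure has codimension at most $1$, and there is no periodic hypersurface.

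Since $X$ is simply connected, all periodic covers are trivial by Lemma \ref{periodic}. On any residue class, the functions of bounded height form an invariant subfield which is algebraically closed in $K(X)$ and different from it. This subfield must be $K$. By Theorem \ref{main2}, a thin subset of $X(K)$ contains $x_n$ only for a set of $n$ of density zero. This proves the first assertion.

For the second, take a thin subset of $X(k_0)$. Some iterate of the curve lifts to none of the covers defining it, and is not contained in the exceptional closed subset. The inverse image of the thin set in $\p^1(k_0)$ is then thin, and Hilbert's theorem provides a point outside it.
\cqfd

\end{document}
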